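\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\def\z{{\mathbb Z}}
\def\r{{\mathbb R}}
\def\p{{\mathbb P}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\U{\mathcal{E}}
\def\F{\mathcal{F}}

\begin{document}

\centerline{\Large\bf An exactly solvable random environment}
\medskip
\centerline{\Large\bf and its walk in random scenery}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Sinai's walk is trapped so strongly that the average of a bounded random scenery along its path comes back arbitrarily close to the essential supremum of the scenery. Such trapping is expected only in dimension one. For every $d\ge2$ and every uniformly elliptic single-site law, we show that the effective-medium equation has a unique solution, and that this solution is exact for a canonical stationary mixing environment with that marginal. At any strength of disorder, the walk in this environment is transient if $d\ge3$ and leaves a box of radius $R$ in time $O(R^2)$. If the effective drift is non-zero, or if $d\ge5$, its velocity is explicit and the scenery obeys the law of large numbers. The environment is built from a spanning forest and is not i.i.d. In dimension one, the same equation is solvable exactly in the ballistic regime, where it gives back the i.i.d.\ environment and Solomon's formula.
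\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Random walk in random environment}

Let $\U$ be the set of the $2d$ unit vectors of $\z^d$. We fix $\delta\in(0,1/2d)$ and put
$$
\Delta:=\Big\{w\in[\delta,1]^{\U}:\ \sum_{e\in\U}w(e)=1\Big\}.
$$
An environment is an element $\omega=(\omega_x,\,x\in\z^d)$ of $\Delta^{\z^d}$. Under $P^x_\omega$, the walk $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega_y(e)$. Its Green function is $G^\omega(x,y):=\sum_nP^x_\omega\{X_n=y\}$, and $\tau_A$ is its exit time from $A$. When $\omega$ has law $P$, with expectation $E$, we write $\p$ for the joint law of $\omega$ and the walk started at $0$. We set $B_R:=[-R,R]^d\cap\z^d$, and $|\cdot|$ is the $\ell^1$ norm.

For i.i.d.\ environments on $\z$, Solomon \cite{solomon} found the recurrence criterion and the velocity. Sinai \cite{sinai} showed that a recurrent walk with non-degenerate disorder lives on the scale $(\log n)^2$.

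Much less is known for $d\ge2$. Kalikow \cite{kalikow} asked whether the walk is always transient when $d\ge3$. This question is open, and no polynomial bound on $\tau_{B_R}$ is known in general. Transience is known for weak isotropic disorder (Bricmont and Kupiainen \cite{bk}, Bolthausen and Zeitouni \cite{bz}) and for Dirichlet laws (Sabot \cite{sabot}). A recent preprint \cite{openai} proves that directional transience implies a non-zero velocity, but there is no analogue of Solomon's formula. Fast decay of correlations does not by itself prevent subdiffusive behavior, as Bramson and Durrett \cite{bd} showed.

\subsection{Random scenery and concentration}

Let $\xi=(\xi_x,\,x\in\z^d)$ be i.i.d.\ real variables with joint law $Q$, independent of the environment and of the walk. Define
$$
L(n,x):=\#\{0\le i\le n:\ X_i=x\},\qquad Z_n:=\sum_{i=0}^n\xi_{X_i}.
$$
For Sinai's walk, R\'ev\'esz \cite{revesz} conjectured that $\limsup Z_n/n=\mathrm{ess}\sup\xi_0$. Zindy \cite{zindy} proved this when the negative tail of $\xi_0$ is thin, and disproved it for very heavy tails. The upper limit exceeds the mean because of the concentration property
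\begin{equation}\label{conc}
\limsup_{n\to\infty}\frac{\max_xL(n,x)}{n}>0,
\end{equation}
which also holds for transient walks on $\z$ with zero speed (Gantert and Shi \cite{gs}). Behind these results lies the question of whether strong disorder can produce such trapping when $d\ge2$. We study it in an environment which has an arbitrary prescribed marginal and can be solved exactly.

\subsection{Effective medium and forest environment}

Let $\nu$ be any probability measure on $\Delta$, and let $d\ge2$. For a probability vector $p$ on $\U$ with positive entries, let $(S_n)$ be the homogeneous walk with step law $p$. We denote its Green function by $g$ and its drift by $v:=\sum_ep(e)e$. Put
\begin{equation}\label{kernel}
k_e(z):=\int_{[-\pi,\pi]^d}\frac{\ee^{-i\vartheta\cdot z}\,(1-\ee^{i\vartheta\cdot e})}{1-\sum_{e'}p(e')\ee^{i\vartheta\cdot e'}}\,\frac{\d\vartheta}{(2\pi)^d},
\qquad r(p):=(k_e(0),\,e\in\U).
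\end{equation}
If $S$ is transient, then $k_e(z)=g(0,z)-g(e,z)$, and replacing $p$ by $w$ at the origin changes the Green function by
$$
\frac{g(x,0)\sum_e(w(e)-p(e))\,g(e,y)}{w\cdot r(p)}.
$$
The effective-medium (or coherent potential) approximation, see \cite{kirkpatrick}, chooses $p$ so that this change vanishes on average:
\begin{equation}\label{ema}
\int\frac{w-p}{w\cdot r(p)}\,\nu(\mathrm{d}w)=0.
\end{equation}
By (\ref{kernel}), $p\cdot r(p)=1$. Hence, if $p$ solves (\ref{ema}), then
\begin{equation}\label{mu}
\mu(\mathrm{d}w):=\frac{\nu(\mathrm{d}w)}{w\cdot r(p)}
\end{equation}
is a probability measure with mean $p$. For finite $\Lambda\subset\z^d$, let $D_\omega(\Lambda):=\det(I-\omega_\Lambda)$, where $\omega_\Lambda$ is the transition matrix restricted to $\Lambda$. We define
\begin{equation}\label{PL}
P_\Lambda(\mathrm{d}\omega):=\frac{D_\omega(\Lambda)}{D_p(\Lambda)}\prod_{x\in\z^d}\mu(\mathrm{d}\omega_x).
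\end{equation}
This is a probability measure, since a determinant is linear in each row.

\begin{theorem}\label{main}
Let $d\ge2$ and let $\nu$ be any probability measure on $\Delta$. Equation $(\ref{ema})$ has exactly one solution $p\in\Delta$. As $N\to\infty$, $P_{B_N}$ converges weakly to a law $P$ with the following properties.
\begin{itemize}
\item[(i)] $P$ is stationary and mixing, and each $\omega_x$ has law $\nu$. For measurable $\varphi,\psi:\Delta\to[-1,1]$, the covariance of $\varphi(\omega_0)$ and $\psi(\omega_z)$ is $O(|z|^{2-2d})$. It decays exponentially if $v\ne0$.
\item[(ii)] If $d\ge3$ or $v\ne0$, then
$$
E[G^\omega(x,y)]=g(x,y),\qquad x,y\in\z^d .
$$
In particular $X$ is almost surely transient. Under $\p$, its loop-erasure has the same law as the loop-erasure of $S$.
\item[(iii)] The family $(\tau_{B_R}/R^2,\,R\ge1)$ is tight under $\p$.
\item[(iv)] If $d\ge5$ or $v\ne0$, and if $\xi_0$ is integrable, then $\p\otimes Q$-almost surely
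$$
\frac{X_n}{n}\to v,\qquad \frac{\max_xL(n,x)}{n}\to0,\qquad \frac{Z_n}{n}\to\int\xi_0\d Q .
$$
\end{itemize}
\end{theorem}

We call $P$ the \emph{forest environment} with marginal $\nu$. No smallness, symmetry or ballisticity condition is imposed on $\nu$. The finite-dimensional marginals of $P$ are equivalent to those of the product measure, so every finite trap of the i.i.d.\ model is present. If $\nu$ is invariant under the lattice symmetries, then $S$ is the simple random walk and $\mu=\nu$. In general $\nu\mapsto\mu$ is a bijection, and $v$ is the mean drift of $\mu$, so that $v\neq0$ is the generic case. In case (iv) we also identify the limiting environment seen from the particle, see Proposition \ref{p:ergodic}.

\begin{remark}\rm
Let $d=1$, and put $\bar\rho:=\int w(-1)/w(1)\,\nu(\mathrm{d}w)$. For $v>0$, the Green function gives $r_{1}=1/p(1)$ and $r_{-1}=0$. Thus (\ref{ema}) has a solution with $v>0$ if and only if $\bar\rho<1$, and then
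$$
v=\frac{1-\bar\rho}{1+\bar\rho}.
$$
These are Solomon's criterion and formula. The construction of Section \ref{s:forest} then yields the i.i.d.\ environment itself. The case $v<0$ is symmetric. The function $r$ jumps at $v=0$, and the laws lost in this jump are exactly those with zero speed, which is the regime of (\ref{conc}). For $d\ge2$ the function $r$ is continuous and no law is lost.
\end{remark}

The theorem has two limitations. For $d\ge2$ the forest environment is in general not i.i.d., so Kalikow's question for product measures is not settled here. Also, we do not know whether (iv) holds when $v=0$ and $d\le4$.

Let us mention the closest earlier work. Milton \cite{milton} proved that the coherent potential approximation for conductivity is exact for hierarchical composites with widely separated scales. Theorem \ref{main} realizes it for non-reversible walks, already at the lattice scale. For rotor walks started from the wired spanning forest, Chan \cite{chan1,chan2} proved that the mean number of visits is the Green function. Chan, Greco, Levine and Li \cite{cgll} showed that a spanning forest oriented towards the walker is stationary for walks with local memory. Our proofs share with these papers the last-exit dynamics behind the Markov chain tree theorem \cite{aldous,at,broder}, and we use one-endedness as in \cite{chan2}. Overwriting a forest by a trajectory coming from infinity is an idea of Hutchcroft \cite{hutchcroft}. What is new is to hide the forest in a static environment, and to reach every marginal through (\ref{ema}).

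Section \ref{s:prel} collects facts on the homogeneous walk and identities valid in a fixed environment. In Section \ref{s:forest} we construct $P$ and deduce Theorem \ref{main} from two propositions, which are proved in Sections \ref{s:return} and \ref{s:ergodic}. The letters $c_1,c_2,\dots$ stand for positive constants depending only on $d$ and $p$.

\section{Preliminaries}\label{s:prel}

We write $G^\omega_\Lambda$ and $g_\Lambda$ for the Green functions of $X$ and $S$ killed on leaving $\Lambda$.

\subsection{About the homogeneous walk}

Let $d\ge2$. The standard facts used in this subsection can be found in Chapters 2, 4 and 6 of \cite{ll}.

The integrand in (\ref{kernel}) is $O(1/|\vartheta|)$, locally uniformly in $p$, and this bound is integrable. Hence $r$ is continuous in $p$, and $k_e(z)\to0$ as $|z|\to\infty$.

The only recurrent case is $d=2$, $v=0$. There $k_e(z)=a(z-e)-a(z)$, where the potential kernel $a$ is positive and harmonic off $0$, and $a(x)=c_1\log(1+|x|)+O(1)$. In the transient case, $r_e$ is $g(0,0)$ times the probability that $S$, started at $e$, never hits $0$. So $r_e>0$ in all cases.

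For fixed $z$, as $N\to\infty$,
\begin{equation}\label{kconv}
g_{B_N}(x,x+z)-g_{B_N}(x+e,x+z)\to k_e(z),\qquad\hbox{uniformly in }x\in B_{N-\sqrt N}.
\end{equation}
In the transient case this follows from monotonicity in the domain. In the recurrent case, $x\mapsto g_{B_N}(x,y)+a(x-y)$ is harmonic in $B_N$ and is $O(\log N)$. Its gradient in $B_{N-\sqrt N}$ is therefore $O(N^{-1/2}\log N)$.

If $v=0$, then $p(e)=p(-e)$ for all $e$, and
\begin{equation}\label{kdecay}
|k_e(z)|\le c_2|z|^{1-d},\qquad z\ne0.
\end{equation}
In general, define $\lambda\in\r^d$ by $\ee^{2\lambda\cdot e}=p(e)/p(-e)$, and put $\kappa:=\sum_e\sqrt{p(e)p(-e)}$. Then $\kappa^{-1}\ee^{-\lambda\cdot e}p(e)$ is a probability vector. If $v\neq0$, then $\kappa<1$, and the $n$-step probabilities satisfy
\begin{equation}\label{drift}
p^n(x,y)\le\kappa^n\ee^{\lambda\cdot(y-x)},\qquad g(x,y)\le c_3\,\kappa^{|y-x|}\ee^{\lambda\cdot(y-x)}.
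\end{equation}

We need two facts on spanning forests and loop-erased walks.

\begin{fact}\label{oneend}
Let $d\ge3$ and $v=0$. Give the edge $\{x,x+e\}$ the conductance $p(e)$. Identify a site $y$ and the complement of $B_N$ to a single vertex, and take the weighted spanning tree of this network. As $N\to\infty$ it converges in law to a forest of $\z^d$ in which the component of $y$ is almost surely finite.
\end{fact}

Indeed, the trees of the wired forest of this network have one end \cite{blps,lms}, and this is equivalent to the stated finiteness (\cite{jr} and \cite[Section 3]{lms}). The second fact is standard for simple random walk. We include a proof that covers anisotropic $p$.

\begin{lemma}\label{planar}
Let $d=2$, $v=0$ and $\varepsilon>0$. For all large integers $K$, all integers $R\ge1$ and all large $N$, the following holds. If $S$ starts at $z:=(KR+1,0)$ and is stopped on leaving $B_N$, then its loop-erasure meets $B_R$ with probability at most $\varepsilon$.
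\end{lemma}

\noindent{\it Proof.} Suppose that, after its last visit to $B_R$, the walk traces a circuit around $B_R$ inside $B_{KR}\setminus B_R$. At the time of that visit, the loop-erased path goes from $z$ to $B_R$. The circuit meets the part of this path that precedes its first point in $B_R$. So all its points in $B_R$ are erased, and the final loop-erasure avoids $B_R$.

Let $q(x)$ be the probability, from $x$, of leaving $B_N$ before hitting $B_R$. Optional stopping for $a(S_n)$ gives
$$
q(x)=\frac{\log(|x|/R)+O(1)}{\log(N/R)}.
$$
Let $q_-$ be the minimum of $q$ on the outer boundary of $B_{\sqrt KR}$, and $q_+$ its maximum on the outer boundary of $B_{KR}$. For large $K$ we have $q_+\le3q_-$.

Say that a trial begins whenever $S$ leaves $B_{\sqrt KR}$ for the first time after a visit to $B_R$. Each trial is the last one with conditional probability at least $q_-$, so the mean number of trials is at most $1/q_-$. By the invariance principle, $S$ has a probability bounded below of tracing a circuit in each dyadic annulus that it crosses. Hence a trial leaves $B_{KR}$ without tracing a circuit around $B_R$ with conditional probability at most some $\varepsilon_K$, where $\varepsilon_K\to0$ as $K\to\infty$. The probability in the lemma is at most $\varepsilon_Kq_+/q_-\le3\varepsilon_K$.\hfill$\Box$

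\subsection{Quenched results}

Fix $\omega$ and a finite set $\Lambda$. We view a map $f:\Lambda\to\U$ as a field of arrows. The \emph{orbit} of $x$ is obtained by iterating $x\mapsto x+f(x)$ as long as $f$ is defined. Let $\F(\Lambda)$ be the set of maps $f:\Lambda\to\U$ without cycles, and put $\omega(f):=\prod_{x\in\Lambda}\omega_x(f(x))$. The matrix-tree theorem states that
\begin{equation}\label{mtt}
D_\omega(\Lambda)=\sum_{f\in\F(\Lambda)}\omega(f).
\end{equation}
By the \emph{$\omega$-forest} of $\Lambda$ we mean a random $F\in\F(\Lambda)$ with law $\omega(f)/D_\omega(\Lambda)$.

For distinct $x_1,\dots,x_n\in\Lambda$, the probability that $F(x_i)=e_i$ for all $i$ is
\begin{equation}\label{det}
\det\Big[\omega_{x_i}(e_i)\big(G^\omega_\Lambda(x_i,x_j)-G^\omega_\Lambda(x_i+e_i,x_j)\big)\Big]_{i,j\le n}.
\end{equation}
To see this, let $\omega'$ be obtained from $\omega$ by making the step from $x_i$ equal to $e_i$. By (\ref{mtt}), the probability is $\prod_i\omega_{x_i}(e_i)$ times the determinant of $(I-\omega'_\Lambda)G^\omega_\Lambda$. The rows of this matrix are those of the identity, except at the $x_i$, and (\ref{det}) follows.

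By Wilson's theorem \cite{wilson}, the orbit of $x$ in $F$ has the law of the loop-erasure of $(X_n,\,n\le\tau_\Lambda)$ under $P^x_\omega$. Both give to a self-avoiding path $\gamma$ from $x$, stopped on leaving $\Lambda$, the probability
\begin{equation}\label{wilson}
\omega(\gamma)\,D_\omega(\Lambda\setminus\gamma)/D_\omega(\Lambda),
\end{equation}
where $\omega(\gamma)$ is the product of the transition probabilities along $\gamma$.

Now let $X$ start at $x\in\Lambda$, and let $F_0$ be an independent $\omega$-forest. For $n<\tau_\Lambda$, obtain $F_{n+1}$ from $F_n$ by replacing the arrow at $X_n$ by $X_{n+1}-X_n$. Let $F_n^-$ be the restriction of $F_n$ to $\Lambda\setminus\{X_n\}$. For $y\in\Lambda$ and $f\in\F(\Lambda\setminus\{y\})$, write $x\to y$ if the orbit of $x$ ends at $y$. This includes the case $x=y$. Set
$$
m(y,f):=\frac{\omega(f)}{D_\omega(\Lambda)}\,{\bf 1}_{\{x\to y\}}.
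$$

\begin{lemma}\label{occ}
At each time $n<\tau_\Lambda$, the field $F_n^-$ has no cycle, and the orbit of every site visited so far ends at $X_n$. The mean number of $n<\tau_\Lambda$ with $(X_n,F_n^-)=(y,f)$ is $m(y,f)$. If $y\ne x$, the mean number of those $n$ for which moreover $F_n(y)=e$ is $m(y,f)\,\omega_y(e)$.
\end{lemma}

\noindent{\it Proof.} A step from $z$ to $y$ adds the arrow from $z$ to $y$ and removes the arrow at $y$. This creates no cycle, and every orbit that ended at $z$ now ends at $y$. The first assertion follows. So $(X_n,F_n^-)$ is a Markov chain on the finite set of pairs $(y,f)$ with $x\to y$. It is killed at $\tau_\Lambda$. Call its kernel $\Pi$ and its initial law $\alpha$.

Fix a state $(y,f)$ and $e\in\U$. Let $f^e$ be $f$ completed by the arrow $e$ at $y$. We count the predecessors $(z,f')$ of $(y,f)$ with $f'(y)=e$. They are obtained by choosing $z$ with $z+f(z)=y$ and deleting the arrow at $z$ from $f^e$. The result $f'$ must have no cycle and must satisfy $x\to z$. Each predecessor contributes $m(y,f)\omega_y(e)$ to $(m\Pi)(y,f)$.

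If $f^e$ has a cycle, this cycle is unique and contains $y$. Then $z$ must be the site preceding $y$ on it. This choice is admissible, because the $f^e$-orbit of $x$ reaches $y$ and goes round the cycle.

If $f^e$ has no cycle, then $z$ must be the site preceding $y$ on the orbit of $x$. There is one such site if $y\ne x$, and none if $y=x$.

The terms missing when $y=x$ add up to $\alpha(x,f)$. Thus $m=\alpha+m\Pi$. Since $\Pi^n\to0$, we get $m=\sum_n\alpha\Pi^n$, which is the second assertion. The third holds because, for $y\neq x$, each $e$ corresponds to exactly one predecessor.\hfill$\Box$

\medskip
Summing over $f$ gives the classical formula
\begin{equation}\label{green}
D_\omega(\Lambda)\,G^\omega_\Lambda(x,y)=\sum_{f\in\F(\Lambda\setminus\{y\})}\omega(f)\,{\bf 1}_{\{x\to y\}}.
\end{equation}

\section{The forest environment and proof of Theorem \ref{main}}\label{s:forest}

Let $p$ be any probability vector with positive entries. By (\ref{kconv}) and (\ref{det}), the $p$-forest of $B_N$ converges in law to a field $F:\z^d\to\U$, for which the event $\{F(x_i)=e_i,\ i\le n\}$ has probability
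\begin{equation}\label{F}
\det\big[p(e_i)\,k_{e_i}(x_j-x_i)\big]_{i,j\le n}.
\end{equation}
This field is stationary. It is mixing because $k_e$ vanishes at infinity. The law of $F(0)$ is the vector $t(p):=(p(e)\,r_e(p),\,e\in\U)$.

\begin{lemma}\label{solve}
For $d\ge2$, equation $(\ref{ema})$ has exactly one solution in $\Delta$.
\end{lemma}

\noindent{\it Proof.} Map $p$ to the mean of the probability measure proportional to $\nu(\mathrm{d}w)/(w\cdot r(p))$. This is a continuous map from $\Delta$ to itself. By Brouwer's theorem it has a fixed point, which solves (\ref{ema}).

For uniqueness, let $s\in\r^\U$ and let $p_s$ be the probability vector proportional to $(\ee^{s(e)})$. The functions
$$
\Phi_N(s):=\frac1{\#B_N}\log\sum_{f\in\F(B_N)}\exp\Big(\sum_{x\in B_N}s(f(x))\Big)
$$
are convex. The gradient of $\Phi_N$ is the law of the arrow of the $p_s$-forest at a uniform site of $B_N$. By (\ref{kconv}) it converges boundedly to $t(p_s)$, which is continuous in $s$. Hence $\Phi_N-\Phi_N(0)$ converges to a convex $C^1$ function $\Phi$ with $\nabla\Phi(s)=t(p_s)$.

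Let $p,p'$ be two solutions, with associated vectors $r,r'$ and $t,t'$. Define probability vectors $q_w(e):=w(e)r_e/(w\cdot r)$, and $q'_w$ likewise. Since $\mu$ has mean $p$, we have $t=\int q_w\,\nu(\mathrm{d}w)$, and similarly for $t'$. The function $J(a,b):=(a-b)\cdot(\log a-\log b)$ is non-negative and jointly convex. Since $q_w-q'_w$ has sum zero,
\begin{equation}\label{J}
\int J(q_w,q'_w)\,\nu(\mathrm{d}w)=(t-t')\cdot(\log r-\log r')=J(t,t')-(t-t')\cdot(\log p-\log p').
\end{equation}
Jensen's inequality gives $(t-t')\cdot(\log p-\log p')\le0$. So $\Phi$ is affine on the segment from $\log p$ to $\log p'$. Its tangent hyperplane at one end then supports it at the other end, whence $t=t'$. Now (\ref{J}) vanishes, so $q_w=q'_w$ for some $w$. Thus $r$ and $r'$ are proportional, and $t=t'$ forces $p=p'$.\hfill$\Box$

\medskip
From now on $p$ is this solution and $\mu$ is given by (\ref{mu}). Define the probability measures
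$$
\mu_e(\mathrm{d}w):=\frac{w(e)}{p(e)}\,\mu(\mathrm{d}w),\qquad e\in\U.
$$
Expanding the determinant in (\ref{PL}) by (\ref{mtt}) gives the following description of $P_\Lambda$. Sample the $p$-forest $F_\Lambda$ of $\Lambda$. Then sample the $\omega_x$ independently, with law $\mu_{F_\Lambda(x)}$ for $x\in\Lambda$ and law $\mu$ elsewhere.

Consequently $P_{B_N}$ converges, in total variation on each finite set of sites, to the following law $P$:
\begin{equation}\label{P}
\hbox{given $F$, the $\omega_x$ are independent and $\omega_x$ has law $\mu_{F(x)}$.}
\end{equation}

A product $\omega(f)$ contains each site at most once, so its integral under $\prod_x\mu(\mathrm{d}\omega_x)$ is $p(f)$. The density in (\ref{PL}) cancels the factor $1/D_\omega(\Lambda)$ in the expressions given by (\ref{green}) and (\ref{wilson}). Therefore, for every finite $\Lambda$,
\begin{equation}\label{finite}
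E_\Lambda[G^\omega_\Lambda(x,y)]=g_\Lambda(x,y),
\end{equation}
and, after averaging over $P_\Lambda$,
\begin{equation}\label{finiteLE}
\hbox{$X$ and $S$, stopped on leaving $\Lambda$, have loop-erasures with the same law.}
\end{equation}
Here the law of the environment depends on the domain. The first proposition allows us to pass to the limit.

\begin{proposition}\label{p:return}
If $d\ge3$ or $v\ne0$, then for all $x,y\in\z^d$,
$$
\lim_{R\to\infty}\limsup_{N\to\infty}E_{B_N}\big[G^\omega_{B_N}(x,y)-G^\omega_{B_R}(x,y)\big]=0.
$$
\end{proposition}

The second proposition describes the environment seen from the particle. Let $(S_n,\,n\in\z)$ be a two-sided homogeneous walk with $S_0=0$, independent of $(F,\omega,\xi)$. Put $\Gamma:=\{S_n:\,n\le0\}$. If $x$ is visited at a negative time, let $F^*(x):=S_{n+1}-S_n$, where $n<0$ is the last such time. Otherwise let $F^*(x):=F(x)$.

We define $\omega^*$ by keeping $\omega$ outside $\Gamma$ and resampling it independently on $\Gamma$, with law $\mu_{F^*(x)}$ at $x\ne0$ and law $\mu$ at the origin. Let $P^*$ be the law of $\omega^*$. We write $T_x$ for the shift which brings $x$ to the origin.

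\begin{proposition}\label{p:ergodic}
Assume $d\ge5$ or $v\ne0$.
\begin{itemize}
\item[(a)] For the walk in $\omega^*$, the Markov chain $\big(T_{X_n}(\omega^*,\xi),\,X_{n+1}-X_n\big)$ is stationary and ergodic, and $X$ is transient.
\item[(b)] Fix $j\ge0$, and record at each time the next step, together with the environment and the scenery on $X_n+B_j$. Any shift-invariant event for this sequence which is almost sure under $P^*$ is almost sure under $P$.
\end{itemize}
\end{proposition}

\noindent{\it Proof of Theorem \ref{main}.} We have already found $p$ and $P$.

\medskip
\noindent{\it Proof of Part (i).} Stationarity and mixing pass from $F$ to $\omega$ by (\ref{P}). The law of $\omega_0$ is
$$
\sum_ep(e)r_e\,\mu_e(\mathrm{d}w)=(w\cdot r)\,\mu(\mathrm{d}w)=\nu(\mathrm{d}w).
$$
By (\ref{F}), for $z\neq0$ the covariance is at most $\max_{e,e'}|k_e(z)k_{e'}(-z)|$ in absolute value. We conclude by (\ref{kdecay}) if $v=0$. If $v\neq0$ we use (\ref{drift}), in which the factors $\ee^{\pm\lambda\cdot z}$ cancel.\hfill$\Box$

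\medskip
\noindent{\it Proof of Part (ii).} The variable $G^\omega_{B_R}(x,y)$ is bounded and depends on finitely many sites. By (\ref{finite}), the expectation in Proposition \ref{p:return} thus converges, as $N\to\infty$, to $g(x,y)-E[G^\omega_{B_R}(x,y)]$. Letting $R\to\infty$ gives $E[G^\omega(x,y)]=g(x,y)$.

Fix $j<R$. The first $j$ steps of the loop-erased path do not change after time $\tau_{B_R}$ unless the walk returns to $B_j$. The probability of such a return tends to $0$ as $R\to\infty$. This holds for $S$ and under $\p$, by transience. By Proposition \ref{p:return} it also holds, in the limit $N\to\infty$, for the walk stopped at $\tau_{B_N}$ in the environment $P_{B_N}$. Up to time $\tau_{B_R}$, the law of this last walk converges to its law under $\p$. Hence (\ref{finiteLE}) passes to the limit.\hfill$\Box$

\medskip
\noindent{\it Proof of Part (iii).} If $d\ge3$ or $v\ne0$, Part (ii) bounds the mean of $\tau_{B_R}$ by $\sum_{y\in B_R}g(0,y)\le c_4R^2$.

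Let $d=2$ and $v=0$. Fix $\varepsilon>0$, and take $K$ and $z$ as in Lemma \ref{planar}. Let $\Lambda=B_N$ with $N$ large, and let $\gamma$ be the orbit of $z$ in $F_\Lambda$. By Wilson's theorem, $\gamma$ meets $B_R$ with probability at most $\varepsilon$.

Given $\gamma$, the remaining arrows form the $p$-forest of $\Lambda\setminus\gamma$. So the environment on $\Lambda\setminus\gamma$ is distributed as under $P_{\Lambda\setminus\gamma}$. On the event $\gamma\cap B_R=\emptyset$, formula (\ref{finite}) for this domain bounds the conditional mean of $\tau_{B_R}$ by
$$
\sum_{y\in B_R}g_{\Lambda\setminus\gamma}(0,y).
$$
From any site of $B_R$, with probability at least $c_5$, the walk $S$ traces a circuit around the origin in $B_{3KR}\setminus B_{2KR}$ in fewer than $(KR)^2$ steps. Such a circuit meets $\gamma$. The sum is therefore at most $(KR)^2/c_5$. Using Markov's inequality and letting $N\to\infty$, we get
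$$
\p\{\tau_{B_R}>MR^2\}\le\varepsilon+\frac{K^2}{c_5M},\qquad M>0,\ R\ge1.
$$
This proves tightness.\hfill$\Box$

\medskip
\noindent{\it Proof of Part (iv).} By Proposition \ref{p:ergodic}(b), it is enough to work under $P^*$. There $\omega^*_0$ has law $\mu$, so the first step has law $p$. The ergodic theorem gives the limits of $X_n/n$ and $Z_n/n$.

Let $N_i$ be the number of visits to $X_i$ at times $\ge i$. For every $M$,
$$
\max_xL(n,x)\le M+\#\{i\le n:\ N_i>M\}.
$$
By the ergodic theorem, $\limsup_n\max_xL(n,x)/n$ is at most the probability of $\{N_0>M\}$. By transience this tends to $0$ as $M\to\infty$.\hfill$\Box$

\section{Proof of Proposition \ref{p:return}}\label{s:return}

Write $\Lambda=B_N$, and take $R<N$ with $x,y\in B_R$. The difference $G^\omega_\Lambda(x,y)-G^\omega_{B_R}(x,y)$ is the mean number of visits to $y$ during $[\tau_{B_R},\tau_\Lambda)$.

Suppose first that $v=0$ and $d\ge3$. Let $\F_R$ be the set of $f\in\F(\Lambda\setminus\{y\})$ in which the orbit of some site outside $B_R$ ends at $y$. By Lemma \ref{occ}, $F_n^-\in\F_R$ at each of the visits considered. By the same lemma, their mean number is at most $\sum_{f\in\F_R}\omega(f)/D_\omega(\Lambda)$. The expectation of this bound under $P_\Lambda$ is
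$$
\sum_{f\in\F_R}\frac{p(f)}{D_p(\Lambda)}=g_\Lambda(y,y)\sum_{f\in\F_R}\frac{p(f)}{D_p(\Lambda\setminus\{y\})}.
$$
Since $p$ is symmetric, $p(f)$ is the product of the conductances of the edges of $f$. The last sum is therefore the probability that the component of $y$, in the finite forest of Fact \ref{oneend}, leaves $B_R$. This event depends on finitely many edges. By Fact \ref{oneend}, its probability tends to $0$ when $N\to\infty$ and then $R\to\infty$. As $g_\Lambda(y,y)\le g(0,0)$, this case is proved.

Suppose now that $v\ne0$. Let $h_R(\omega)$ be the $P^x_\omega$-probability of visiting $y$ during $[\tau_{B_R},\tau_\Lambda)$. We have to bound $E_\Lambda[h_R\,G^\omega_\Lambda(y,y)]$.

The probability of leaving $B_R$ at $z$ and then visiting $y$ before $\tau_\Lambda$ is at most $\min\{G^\omega_\Lambda(x,z),G^\omega_\Lambda(z,y)\}$. We sum over the outer boundary $\partial B_R$ and use (\ref{finite}):
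\begin{equation}\label{hR}
E_\Lambda[h_R]\le\sum_{z\in\partial B_R}\sqrt{g(x,z)\,g(z,y)}.
\end{equation}
By (\ref{drift}), this is $O(R^{d-1}\kappa^R)$ for fixed $x$ and $y$, uniformly in $N$.

Next fix $z\ne y$, and take $N$ so large that $z\in\Lambda$. If the walk from $z$ hits $y$ before $\tau_\Lambda$ with probability more than $1/2$, then $G^\omega_\Lambda(y,y)\le2G^\omega_\Lambda(z,y)$. Otherwise, the walk from $y$ can follow a shortest path to $z$ and escape from there. It then leaves $\Lambda$ without returning to $y$ with probability at least $\delta^{|z-y|}/2$. In both cases,
$$
G^\omega_\Lambda(y,y)\le2\delta^{-|z-y|}+2G^\omega_\Lambda(z,y).
$$
By (\ref{finite}), it follows that
$$
E_\Lambda[h_R\,G^\omega_\Lambda(y,y)]\le2\delta^{-|z-y|}E_\Lambda[h_R]+2g(z,y).
$$
The first term tends to $0$ as $R\to\infty$, by (\ref{hR}). The second is arbitrarily small by (\ref{drift}), if $z$ is far from $y$ and $\lambda\cdot(z-y)\ge0$.\hfill$\Box$

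\section{Proof of Proposition \ref{p:ergodic}}\label{s:ergodic}

Choose $u\in\U$ with $\lambda\cdot u\ge0$. Let $X^m$ be the walk in the environment $\omega$ started at $mu$. Given $\omega$, we take it independent of all the other variables. The proof rests on two claims:
\begin{equation}\label{indep}
\hbox{$F^*(0)$ has law $p$ and is independent of $(F^*(x),\,x\ne0)$,}
\end{equation}
and, for each $j\geq0$,
\begin{equation}\label{avoid}
\hbox{the probability that $X^m$ ever visits $\Gamma+B_j$ tends to $0$ as $m\to\infty$.}
\end{equation}
We first deduce the proposition from them.

\medskip
\noindent{\it Stationarity.} Given $(F^*(x),\,x\neq0)$, the variables $\omega^*_x$ are independent, with law $\mu_{F^*(x)}$ for $x\ne0$ and $\mu$ for $x=0$. The pair $(X_1,\omega_0^*)$ has law
$$
w(e)\,\mu(\mathrm{d}w)=p(e)\,\mu_e(\mathrm{d}w).
$$
So we may generate it by setting $X_1:=S_1$ and then drawing $\omega^*_0$ from $\mu_{S_1}$.

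Let $F'$ be $F^*$ with the arrow at $0$ replaced by $S_1$. Given $S$ and $F$, the $\omega^*_x$ are now independent with laws $\mu_{F'(x)}$, at all sites. The field $F'$ is $F$ overwritten by the last exits of $S$ before time $1$. Since $F$ is stationary and independent of $S$, the field $T_{S_1}F'$ has the law of $F^*$.

By (\ref{indep}), we may average over the arrow of $T_{S_1}F'$ at the origin. This gives the law $\sum_ep(e)\mu_e=\mu$ at that site, independently of the other sites. Hence $T_{X_1}\omega^*$ has law $P^*$. The scenery is independent and stationary, so the chain in (a) is stationary.

\medskip
\noindent{\it Transience and ergodicity.} The environments $\omega$ and $\omega^*$ agree outside $\Gamma$. We can thus couple $X^m$ with the walk in $\omega^*$ started at $mu$, so that they coincide until they hit $\Gamma$. By (\ref{avoid}), with probability tending to one they coincide forever and see the same environment in the window $B_j$. In particular they never visit $0\in\Gamma$. So the walk in $\omega^*$ is almost surely transient.

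Let $\varphi$ be a bounded measurable function of the environment and the scenery in $B_j$. For a stationary Markov chain, every invariant variable is almost surely a function of the initial state. Hence the time averages of $\varphi(T_{X_n}(\omega^*,\xi))$ converge almost surely to some $\bar\varphi(\omega^*,\xi)$. By ellipticity, the same limit holds from every starting point. Define
$$
H(\omega,\xi):=E^0_\omega\Big[\limsup_{n\to\infty}\frac1n\sum_{i<n}\varphi\big(T_{X_i}(\omega,\xi)\big)\Big],\qquad H_m:=H\big(T_{mu}(\omega,\xi)\big).
$$
The coupling shows that $H_m\to\bar\varphi(\omega^*,\xi)$ in $L^1$, and these variables are uniformly bounded. So the covariance of $H_m$ and $H_{2m}$ tends to the variance of $\bar\varphi$. It also tends to $0$, because $P\otimes Q$ is mixing. Thus $\bar\varphi$ is constant.

Such functions $\varphi$ are dense in $L^1$, so the chain $T_{X_n}(\omega^*,\xi)$ is ergodic. Adding the steps preserves ergodicity, since given the current state the future steps are independent of the past. This proves (a).

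\medskip
\noindent{\it Proof of (b).} Take an event as in (b). By ellipticity and shift-invariance, it is almost sure for the walk in $\omega^*$ started at $mu$. By the coupling, it holds for $X^m$ with probability tending to one. This probability does not depend on $m$, because $P\otimes Q$ is stationary. It is therefore equal to one.

\subsection{Proof of (\ref{indep})}

For a finite path $\pi$, let $p(\pi)$ be the product of its step probabilities. Let $F^\pi$ be the field $F$ overwritten by the last exits of $\pi$. Let $A$ be an event depending on the arrows in $B_M\setminus\{0\}$, for some $M\ge1$.

We apply the last assertion of Lemma \ref{occ} to the homogeneous environment in $B_N$, with $y=0$ and $x\ne0$, and we let $N\to\infty$. This gives
\begin{equation}\label{paths}
\sum_{\pi}p(\pi)\,P\{F^\pi\in A,\ F^\pi(0)=e\}=p(e)\sum_{\pi}p(\pi)\,P\{F^\pi\in A\},
\end{equation}
where the sums run over all paths from $x$ to $0$. Dominated convergence applies because $\sum_\pi p(\pi)=g(x,0)<\infty$.

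Let $\sigma:=\min\{n\in\z:\,S_n\in B_M\}$, which is finite by transience. For a path $\pi$ from $x\in B_M$ to $0$, the probability that $(S_\sigma,\dots,S_0)=\pi$ is $b(x)\,p(\pi)$. Here $b(x)$ is the probability that $x+S_n\notin B_M$ for all $n<0$. Note that $b(0)=0$. On the event $(S_\sigma,\dots,S_0)=\pi$, the fields $F^*$ and $F^\pi$ agree on $B_M$. Multiplying (\ref{paths}) by $b(x)$ and summing over $x\in B_M$ proves (\ref{indep}).\hfill$\Box$

\subsection{Proof of (\ref{avoid})}

The set $\Gamma$ is independent of $X^m$, and it contains a site $y$ with probability at most $g(y,0)$. We use Part (ii) of Theorem \ref{main}, whose proof does not involve Proposition \ref{p:ergodic}. It shows that $X^m$ visits $y+B_j$ with probability at most
$$
\sum_{y'\in y+B_j}g(mu,y')\le(2j+1)^d\,\delta^{-dj}\,g(mu,y).
$$
Up to a factor that does not depend on $m$, the probability in (\ref{avoid}) is thus at most
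$$
\sum_{y\in\z^d}g(mu,y)\,g(y,0)=\sum_{n\ge m}(n+1)\,p^n(mu,0).
$$
If $v\ne0$, then $p^n(mu,0)\le\kappa^n$ by (\ref{drift}). If $d\ge5$, then $p^n(mu,0)\le c_6n^{-5/2}$. In both cases the sum tends to $0$ as $m\to\infty$.\hfill$\Box$

\end{document}
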